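\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{fact}{Fact}

\begin{document}

\title{On the fibers of hyperbolic $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston proved that the monodromy of a fibered hyperbolic $3$-manifold is pseudo-Anosov, and Martelli has asked whether this extends to higher dimensions. We construct fibered hyperbolic $5$-manifolds of finite volume whose fiber groups have Dehn functions growing faster than any prescribed polynomial, and whose monodromies stretch different loops at different rates. These fiber groups are not CAT(0), and the monodromies have no pseudo-Anosov representative that is nonpositively curved at infinity.
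\end{abstract}
\maketitle

This paper concerns the geometry of the fiber of a hyperbolic manifold that fibers over the circle. By a \emph{hyperbolic manifold} we mean a compact manifold whose interior has a complete hyperbolic metric of finite volume. In dimension three the monodromy is pseudo-Anosov \cite{Th}. Thus the fiber has a nonpositively curved flat cone metric, and the monodromy stretches every nontrivial, nonperipheral loop at one and the same exponential rate \cite{FLP}.

The first fibered hyperbolic manifold of higher dimension was the manifold $M^5$ of Italiano--Martelli--Migliorini \cite{IMM}. Martelli \cite{Ma} then defined pseudo-Anosov homeomorphisms in all even dimensions, and found one whose mapping torus is a hyperbolic $5$-manifold. He asked whether a version of Thurston's theorem holds in general \cite[Question 5]{Ma}, and in particular whether a monodromy remains pseudo-Anosov when the fibration is lifted to a finite cover and deformed there. We show that both consequences of Thurston's theorem listed above fail in dimension five. Below, $\delta_K$ is the Dehn function of a group $K$ and $|\cdot|$ is word length.

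\begin{thm}\label{main}
Let $\Phi$ be a smooth flow on $M^5$, tangent to the boundary and transverse to the fibration of \cite{IMM}. For each $d\geq 2$, some finite cover of $M^5$ fibers over $S^1$ with a fiber $F$, transverse to the lift of $\Phi$, that has the following properties.
\begin{enumerate}
\item $\delta_{\pi_1F}(n)\succeq n^d$.
\item There are an automorphism $\beta$ of $\pi_1F$ induced by a power of the monodromy, nonperipheral elements $a,b\in\pi_1F$, and constants $\mu,C>1$, such that $|\beta^k(a)|\leq C\mu^k$ and $|\beta^k(b)|\geq \mu^{dk}/C$ for all $k\geq0$.
\end{enumerate}
\end{thm}

A pseudo-Anosov homeomorphism of $F$ in the sense of \cite{Ma} comes with a flat cone metric on the space $\overline F$ obtained by collapsing each boundary component to a \emph{point at infinity}. This metric is locally CAT(0) away from those points. We will say that it is \emph{nonpositively curved at infinity} if the universal cover of the link of each point at infinity is CAT(1). For surfaces this is automatic, since the links are circles. Martelli proves that it holds in his example, and this is the basis of his solution to the flat closing problem.

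\begin{cor}\label{notpA}
If $d\geq5$, then $\pi_1F$ is neither CAT(0) nor automatic, and no finite cover of $F$ has a pseudo-Anosov homeomorphism that is nonpositively curved at infinity.
\end{cor}

This answers Martelli's question negatively for pseudo-Anosov homeomorphisms of this kind. His definition itself imposes no condition at infinity, and we do not exclude a representative with a link whose universal cover contains a closed geodesic shorter than $2\pi$. By part (2) of Theorem \ref{main}, however, the stretch factor of such a representative could not give the growth rate of all nonperipheral loops.

The strategy of proof for Theorem \ref{main} is to make the fibration very steep along one totally geodesic hypersurface, while changing its slope very little elsewhere. The fiber then contains loops that are short because they run along the hypersurface. Any disk that they bound in the fiber must leave the hypersurface and travel through the region of small slope, and this forces it to be large. To steepen the fibration we write its class as a sum of classes dual to totally geodesic walls, and in a deep cover we multiply the weights of just those walls that meet the hypersurface. The main difficulty is to keep the result transverse to $\Phi$.

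Section \ref{sec:filling} collects some general facts on fibers, among them Proposition \ref{quartic}, which reduces Corollary \ref{notpA} to the theorem. In Section \ref{sec:walls} we describe the walls, the hypersurface and the loops. The new fibrations are constructed in Section \ref{sec:steep}, and Section \ref{sec:proof} completes the proof of Theorem \ref{main}.

Gersten and Short \cite{GS} showed that a finitely presented kernel of a map from a hyperbolic group to $\ZZ$ has polynomially bounded Dehn function. Proposition \ref{polynomial} adapts their argument to cusped manifolds. Since the Dehn function is a quasi-isometry invariant, we obtain a further contrast with dimension three, where the fibers of cusped manifolds all have free fundamental group.

\begin{cor}
The fundamental groups of the fibers of finite covers of $M^5$ fall into infinitely many quasi-isometry classes.
\end{cor}

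We know of no earlier fiber of a hyperbolic manifold shown to have superquadratic Dehn function. See \cite{St} for a survey of the work of \cite{IMM} and \cite{Ma}, and \cite{Guo} for fibered examples in dimension seven, which we do not treat. Besides \cite{IMM}, our proof relies on a fibering theorem of Kielak \cite{Ki} and a separability theorem of Minasyan--Mineh \cite{MM}. Lemma \ref{imitator} is a form of the canonical retraction of Haglund--Wise \cite{HW}, as reformulated by Shepherd \cite{Sh}, and Lemma \ref{cantor} is modeled on McMullen's variant of Schmidt's game \cite{Mc}.

\section{Filling loops in fibers}\label{sec:filling}

We write a hyperbolic manifold as $\Omega/\Gamma$, where $\Omega$ is the complement in hyperbolic space of the interiors of a $\Gamma$-invariant family of disjoint closed horoballs. A \emph{height function} for $\Gamma$ is a locally bounded real function $u$, not necessarily continuous, such that $u(\gamma x)-u(x)$ depends only on $\gamma\in\Gamma$. The resulting homomorphism $[u]\in H^1(\Gamma;\RR)$ is its \emph{class}. Two height functions with the same class differ by a bounded amount on $\Omega$. The following criterion goes back to Schwartzman \cite{Sc}.

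\begin{lemma}\label{section}
Let $\Phi$ be a smooth flow on $\Omega/\Gamma$ tangent to the boundary, and let $f$ be a height function with rational class. Suppose there is $R>0$ such that $f(\Phi_Rx)-f(x)\geq1$ for all $x\in\Omega$. Then $\Omega/\Gamma$ fibers over $S^1$, with a fiber transverse to $\Phi$ whose fundamental group is $\ker[f]$.
\end{lemma}

\begin{proof}
Let $u_0$ be a smooth height function with class $[f]$. If $T$ is a large multiple of $R$, then $u_0(\Phi_Tx)>u_0(x)$ for all $x$. So the height function $u(x)=\frac1T\int_0^Tu_0(\Phi_sx)\,ds$ has positive derivative along $\Phi$. It descends to a map $\Omega/\Gamma\to\RR/[f](\Gamma)$ that is a submersion on the manifold and on its boundary, hence a fibration.
\end{proof}

As usual, $g\preceq g'$ means that $g(n)\leq Cg'(Cn+C)+Cn+C$ for some $C$. Suppose that $K$ acts freely, properly and cocompactly by isometries on a simply connected Riemannian manifold, possibly with boundary. Then $\delta_K$ is equivalent to the function that measures the area needed to fill loops of length at most $n$; see \cite{Br}. Mapping a van Kampen diagram into the manifold also shows that such a loop bounds a disk whose image is covered by $C\delta_K(Cn+C)+Cn+C$ sets of diameter less than $1$.

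\begin{prop}\label{quartic}
Let $F$ be the fiber of a fibered hyperbolic manifold. If $\overline F$ has a flat cone metric that is locally CAT(0) away from the points at infinity and nonpositively curved at infinity, then $\delta_{\pi_1F}\preceq n^4$.
\end{prop}

\begin{proof}
Triangulate $\overline F$ by Euclidean simplices \cite{LP}, so that the points at infinity are vertices with disjoint closed stars. Form a complex $X$ by removing these points, passing to the universal cover, and restoring a \emph{cone vertex} to each lifted star. The components of $\partial F$ are $\pi_1$-injective and have virtually abelian fundamental group. So the link of a cone vertex is the universal cover of a link in $\overline F$; it is CAT(1) by hypothesis, and it satisfies a quadratic isoperimetric inequality. As $X$ is simply connected and has finitely many shapes of simplices, it is CAT(0) \cite[II.5.4]{BH}. The complement $X_0$ of the open stars of the cone vertices is simply connected, and $\pi_1F$ acts on it freely and cocompactly.

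Take an edge loop of length $n$ in $X_0$. Coning it to a point along geodesics gives a map $[0,n]^2\to X$ that is $1$-Lipschitz in each variable. The cover of $X$ by open stars has a positive Lebesgue number, so by simplicial approximation the loop bounds a simplicial disk in $X$ with at most $Cn^2$ triangles. In this disk, take the union of the open stars of the vertices that map to cone vertices. The outer boundary of each component maps to an edge loop in the link of a cone vertex, and these loops have total length at most $3Cn^2$. Refilling the outermost ones inside the links yields a disk in $X_0$ with at most $C'n^4$ triangles.
\end{proof}

CAT(0) groups and automatic groups have at most quadratic Dehn function. Each finite cover of $F$ is the fiber of a finite cover of the mapping torus, and its fundamental group has the same Dehn function as $\pi_1F$. So Corollary \ref{notpA} follows from Theorem \ref{main} and Proposition \ref{quartic}.

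\begin{prop}\label{polynomial}
If $F$ is the fiber of a fibered hyperbolic manifold $\Omega/\Gamma$, then $\delta_{\pi_1F}$ is bounded by a polynomial.
\end{prop}

\begin{proof}
Lift the fibration to $u\colon\Omega\to\RR$, so that $\widetilde F=u^{-1}(0)$. Let $\rho$ be the retraction of hyperbolic space onto $\Omega$ along geodesics issuing from the centers of the horoballs, and put $\bar u=u\circ\rho$. This function varies boundedly on unit balls centered in $\Omega$. On a horoball, placed at $\infty$ in the upper half-space model, it is within a bounded distance of an affine function of the horizontal coordinates. Hence on a geodesic segment in a horoball, $|\bar u|$ exceeds its larger value at the endpoints by at most a constant. Since triangles are $1$-thin, it follows that for $x,y,z\in\Omega$,
\[ \max_{[x,z]}|\bar u|\leq\max_{[x,y]\cup[y,z]}|\bar u|+C. \]

Now take a loop of length $n\geq2$ in $\widetilde F$. Repeated bisection shows that on a geodesic joining two of its points, both $|\bar u|$ and the distance to $\Omega$ are at most $C\log n$. The geodesic cone from one point of the loop is a disk of area at most $n$ made of such geodesics. Apply $\rho$ to it, and then push the result into $\widetilde F$ along a flow transverse to the fibers. Each step multiplies lengths by at most $e^{C'\log n}$, so the resulting disk has polynomially bounded area.
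\end{proof}

\section{Introducing the walls}\label{sec:walls}

Regard $\HH^5$ as a hyperboloid in $\RR^6$, with $\ip xy=x_1y_1+\dots+x_5y_5-x_6y_6$. Let $V$ consist of the sixteen unit vectors $\frac12(\pm1,\pm1,\pm1,\pm1,\pm1,1)$ with an even number of minus signs. The polytope
\[ P=\{x\in\HH^5 : \ip xv\leq0\text{ for all }v\in V\} \]
is right-angled and has finite volume, and the links of its ideal vertices are $4$-cubes \cite[\S1]{IMM}. We name its facets by their normal vectors. Two facets are adjacent, with inner product $0$, if they differ in two signs; otherwise their inner product is $-1$. Let $W$ be the group generated by the reflections $r_v$, $v\in V$. It preserves the integral lattice $L$ spanned by $V$. The translates $gP$, $g\in W$, are called \emph{chambers}. From now on $\Gamma$ denotes the commutator subgroup of $W$, which is the fundamental group of a finite cover of $M^5$.

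The vectors $w=\pm e_i\pm e_j$, $1\leq i<j\leq5$, belong to $L$, and the reflections in them generate the finite symmetry group of $P$.

\begin{dfn}
A \emph{facet wall} is a $W$-translate of a hyperplane $v^\perp$ with $v\in V$, and a \emph{diagonal wall} is a $W$-translate of one of the hyperplanes $w^\perp$. For $S\subset\HH^5$, let $\UU(S)$ be the set of walls of either kind that meet $S$, and let $\nu(x,y)=|\UU([x,y])|$.
\end{dfn}

The walls are mirrors of the lattice $W\rtimes\mathrm{Sym}(P)$, and only finitely many meet $P$. So they form a locally finite family, and the stabilizer of each in $\Gamma$ acts on it with finite covolume. Each wall has a normal vector $u\in L$ with $\ip uu=1$ or $2$, according to its kind. Two distinct walls cross, are parallel, or are ultraparallel as $\ip u{u'}^2$ is less than, equal to, or greater than $\ip uu\ip{u'}{u'}$. Because $2$ is not a square, we have the following.

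\begin{fact}
A diagonal wall and a facet wall with a common ideal point cross each other.
\end{fact}

We next recall the class $\phi\in H^1(\Gamma;\ZZ)$ of the fibration of \cite[\S1]{IMM}. The set $V$ is partitioned into four \emph{quartets}. Each quartet $q$ consists of the two facets that have prescribed signs $(\epsilon_i,\epsilon_j,\epsilon_k)$ in three given positions, together with the two that have the opposite signs there. Put $s(v)=1$ on the first pair and $s(v)=-1$ on the second, and let $\omega_q\colon W\to\{\pm1\}$ be the character with $\omega_q(r_v)=-1$ exactly when $v\in q$. A path that leaves the chamber $gP$ through the facet $gv$, where $v\in q$, contributes $\omega_q(g)s(v)$ to $\phi$. In other words $\phi$ is the restriction to $\Gamma$ of $\sum_q\phi_q$, where
\begin{equation}\label{crossed}
\phi_q(gg')=\phi_q(g)+\omega_q(g)\phi_q(g'),\qquad
\phi_q(r_v)=\begin{cases}s(v)&\text{if }v\in q,\\0&\text{if }v\notin q.\end{cases}
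\end{equation}

\begin{lemma}\label{wallclass}
One can assign to each wall $U=u^\perp$ a rational multiple $c_U$ of the function $\sgn\ip u\cdot$, so that $|c_U|\leq\frac12$, $c_U=0$ for facet walls, $c_{\gamma U}(\gamma x)=c_U(x)$ for $\gamma\in\Gamma$, and for any $o\in\HH^5$ the height function
\[ h(x)=\sum_U\big(c_U(x)-c_U(o)\big) \]
has class $\phi/4$.
\end{lemma}

\begin{proof}
Fix a quartet $q$, and put $w=\epsilon_ie_i+\epsilon_je_j$ and $w'=\epsilon_ie_i+\epsilon_ke_k$. Then $\ip w{w'}=1$, and $\ip vw\ip v{w'}$ is $1$ if $v\in q$ and $0$ for all other $v\in V$. Each $u\in Ww$ is congruent to $w$ modulo $2L$, so
\[ \ip{r_vu}{w'}=\ip u{w'}-2\ip uv\ip v{w'}\equiv\omega_q(r_v)\ip u{w'}\pmod 4. \]
Thus $\ip{gw}{w'}\equiv\omega_q(g)\pmod4$ for all $g\in W$. It follows that the function $c^q_U=\omega_q(g)\sgn\ip{gw}\cdot$ depends only on the wall $U=gw^\perp$. Put $c_U^q=0$ for walls outside this orbit. If $z$ is the center of $P$, then
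\[ \phi'(g)=\sum_U\big(c_U^q(gz)-c^q_U(z)\big) \]
satisfies the first identity in (\ref{crossed}).

The reflection in $gw^\perp$ permutes the chambers, so if this wall meets the interior of $P$ then the reflection preserves $P$. Since it has the same image in $\mathrm{Sym}(P)$ as the reflection in $w^\perp$, this forces $gw^\perp=w^\perp$. Therefore the only walls of the orbit that meet $[z,r_vz]$ are $w^\perp$ and $r_vw^\perp$. If $\ip vw=0$ they coincide and contain the segment. Otherwise they contribute $\ip vw$ and $-\omega_q(r_v)\ip vw$ to $\phi'(r_v)$. In either case $\phi'(r_v)=(1-\omega_q(r_v))\ip vw=2\phi_q(r_v)$. So $\phi'=2\phi_q$, and we may take $c_U=\frac18\sum_qc_U^q$.
\end{proof}

Fix a $W$-invariant family of closed horoballs, one at each cusp, so small that any two are more than $20$ apart and each wall either passes through the center of a given horoball or is more than $5$ away from it. Below, ``horoball'' refers to a member of this family. Let $\Omega$ be the complement of their interiors, and $\Omega_r$ its closed $r$-neighborhood. Since $\Omega_r/\Gamma$ is compact, boundedly many walls meet any ball of a given radius centered in $\Omega_r$. So there are constants $C_r$ such that
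\begin{equation}\label{lipschitz}
|h(y)-h(x)|\leq\nu(x,y)\leq C_r(\ell+1)
\end{equation}
whenever $x$ and $y$ are joined by a path of length $\ell$ in $\Omega_r$.

Lift the flow $\Phi$ of Theorem \ref{main} to $\Omega$, and rescale time so that it has speed at most $1$ and crosses the fibers positively. There is $c_0>0$ such that $h(\Phi_sx)-h(x)\geq c_0s-C$ for all $x\in\Omega$ and $s\geq0$. Fix $\varepsilon\in(0,\frac12]$ with $2\varepsilon C_0\leq c_0$, and define
\[ \Delta(x,y)=h(y)-h(x)-2\varepsilon\nu(x,y). \]
A wall that meets one side of a triangle meets another. Together with (\ref{lipschitz}), this gives
\begin{equation}\label{Delta}
\Delta(x,z)\geq\Delta(x,y)+\Delta(y,z),\qquad \Delta\geq-2\nu,\qquad \Delta(x,\Phi_sx)\geq-C\quad(s\geq0).
\end{equation}

We now describe the hypersurface. Fix $v_0\in V$, let $\Pi=v_0^\perp$, and take the point $o$ of Lemma \ref{wallclass} in $\Pi\cap\Omega$. Let $W_0$ be generated by the reflections in the ten facets adjacent to $v_0$. The stabilizer of $\Pi$ in $\Gamma$ is $\Gamma\cap W_0$, and $Y=W_0P$ is the set of chambers that have a facet in $\Pi$ and lie on the same side of it as $P$. We regard a function on $Y$ also as a function on $\Pi$, by averaging over the chambers of $Y$ that contain a given point.

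We need to adjust $h$ slightly along $\Pi$, using the following consequence of \cite[Theorem 5.2]{Ki} and Sikorav's criterion (see the proof of \cite[Theorem 5.3]{Ki}).

\begin{quoted}[Kielak]
Let $G_0$ be an infinite, finitely generated RFRS group with vanishing first $L^2$-Betti number. There are a finite-index subgroup $G<G_0$ and an open subset of $H^1(G;\RR)$, whose closure contains $H^1(G_0;\RR)$, in which each rational class has finitely generated kernel.
\end{quoted}

\begin{lemma}\label{theta}
There are a finite-index subgroup $G<\Gamma\cap W_0$ and a height function $\eta\colon Y\to\RR$ for $G$, with rational class, whose values on adjacent chambers differ by at most $\varepsilon$, such that the class of $\theta=h|_\Pi+\eta$ has finitely generated kernel and is nonzero on each cusp subgroup of $G$.
\end{lemma}

\begin{proof}
The right-angled Coxeter group $W_0$ is virtually RFRS \cite{Ag}. Its first $L^2$-Betti number vanishes because it is a lattice in $\mathrm{Isom}(\HH^4)$ \cite{Do,CG}. Let $G$ be supplied by Kielak's theorem, applied to a finite-index RFRS subgroup of $\Gamma\cap W_0$.

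Each cusp subgroup of $G$ contains a $W_0$-conjugate of a nontrivial power of $r_vr_{v'}$, for some parallel facets $v,v'$. The retraction of $W$ to the infinite dihedral group $\langle r_v,r_{v'}\rangle$ takes $G$ into $\ZZ$ and does not kill this element. So the classes that vanish on some cusp subgroup lie in finitely many proper subspaces of $H^1(G;\RR)$. Hence there are arbitrarily small rational classes $\chi$ such that $[h]|_G+\chi$ has the two required properties. Fix representatives $P_j$ for the finitely many $G$-orbits in $Y$, and put $\eta(gP_j)=\chi(g)$ for a sufficiently small such $\chi$.
\end{proof}

Let $N=\ker[\theta]$, and choose $t\in G$ such that $\tau=[\theta](t)$ is the positive generator of $[\theta](G)$. Let $\Pi_0$ be the set of points of $\Pi$ at distance at least $5$ from every horoball. Then $\Pi_0/G$ is a compact core of the hyperbolic $4$-manifold $\Pi/G$.

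\begin{lemma}\label{loops}
There are constants $\lambda,C>1$ with the following properties.
\begin{enumerate}
\item $|t^kat^{-k}|\leq\lambda^k|a|$ in the word metric of $N$, for all $a\in N$ and $k\geq0$.
\item For all large $k$ there is a loop $\ell_k$ in $\Pi\cap\Omega$, of length at most $C\lambda^k$ and on which $|\theta|\leq C$, such that every disk in $\Pi$ bounded by $\ell_k$ passes through a point of $\Pi_0$ where $\theta\geq k\tau-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the free group on a finite generating set of $N$, and lift conjugation by $t$ to an endomorphism $\alpha$ of $\mathbb F$. Choose $\lambda>1$ so that $\alpha$ multiplies lengths by at most $\lambda$. This gives (1).

Let $\Sigma=\Pi/N$, and let $E\subset\Sigma$ be the closure of the complement of $\Pi_0/N$. The groups $H_i(\Sigma;\QQ)$ are finitely generated $\QQ[t^{\pm1}]$-modules. The alternating sum of their ranks is $\chi(\Pi/G)$, which is positive by the Gauss--Bonnet theorem. Since $H_0$ and $H_4$ have rank zero, $H_2$ has positive rank. On the other hand $H_*(E;\QQ)$ is finite-dimensional, because $[\theta]$ is nonzero on each cusp. So there are a class $z\in H_2(\Sigma;\ZZ)$ and a module homomorphism $p\colon H_2(\Sigma,E;\QQ)\to\QQ[t^{\pm1}]$ with $p(z)\neq0$.

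Lift a triangulation of $\Pi_0/G$ to $\Pi_0/N$. As $\QQ[t^{\pm1}]$ is a principal ideal domain, $p$ is given by a $t$-equivariant relative cocycle. Hence on any class carried by $E\cup\{\theta\leq s\}$, the highest power of $t$ occurring in $p$ is at most $s/\tau+C$. Since $p(t^kz)=t^kp(z)$, after enlarging $C$ we find that $t^kz$ is not carried by $E\cup\{\theta\leq k\tau-C\}$.

Realize $\mathbb F\to N$ by a Lipschitz map from a rose to $(\Pi\cap\Omega)/N$. By Hopf's formula, $z\in H_2(N;\ZZ)$ is represented by a word $w\in[\mathbb F,\mathbb F]$ that is trivial in $N$, and by naturality $\alpha^k(w)$ represents $t^kz$. Let $\ell_k$ be a lift to $\Pi$ of the loop $\alpha^k(w)$. The image in $\Sigma$ of any disk bounded by $\ell_k$, together with that of the rose, carries $t^kz$. As $\theta$ is bounded on the rose, (2) follows.
\end{proof}

\section{Steepening the fibration along a hyperplane}\label{sec:steep}

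Call a subgroup $\Lambda<\Gamma$ a \emph{level} if it is normal of finite index in $W$ and $\Lambda\cap W_0\subset G$. Levels exist because $W$ retracts onto $W_0$. For a level $\Lambda$ put $\UU_\Lambda=\Lambda\cdot\UU(\Pi)$; these are the walls that meet some hyperplane of the orbit $\Lambda\Pi$. By an \emph{$R$-ball} we mean a closed ball of radius $R$ centered in $\Omega$. The goal of this section is the following.

\begin{prop}\label{steep}
For each integer $A\geq1$ there are a finite-index subgroup $\Gamma'<\Gamma$, a height function $f\colon\HH^5\to\RR$ for $\Gamma'$ with rational class, a level $\Lambda_0$, and constants $R,C>0$, with the following properties.
\begin{enumerate}
\item $f=(A+1)\theta$ on $\Pi$.
\item $f(\Phi_Rx)-f(x)\geq1$ for all $x\in\Omega$.
\item If a segment $[x,y]\subset\Omega$ is at distance at least $1$ from each hyperplane of $\Lambda_0\Pi$, then $|f(y)-f(x)|\leq(C_0+1)\,d(x,y)+C$.
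\item No $25$-ball meets two hyperplanes of $\Lambda_0\Pi$.
\end{enumerate}
\end{prop}

The point of (3) is that the slope $C_0+1$, which comes from (\ref{lipschitz}), does not depend on $A$. We begin by extending $\eta$ to a function that jumps only across walls of $\UU_\Lambda$.

\begin{lemma}\label{imitator}
For each level $\Lambda$ there is a height function $\eta_\Lambda\colon\HH^5\to\RR$ for a finite-index subgroup of $\Lambda$, with rational class, such that $\eta_\Lambda=\eta$ on $\Pi$ and
\[ |\eta_\Lambda(y)-\eta_\Lambda(x)|\leq\varepsilon\,|\UU_\Lambda\cap\UU([x,y])|\quad\text{for all }x,y\in\HH^5. \]
\end{lemma}

\begin{proof}
Each facet wall is a $W$-translate of $v^\perp$ for a unique $v\in V$, its \emph{type}, and each chamber has one facet of each type. Define the \emph{color} of a facet wall to be its $\Lambda$-orbit. For a color $\kappa$ define an involution $s_\kappa$ of $Y$ as follows. If the type of $\kappa$ is adjacent to $v_0$ and the chamber $P'\in Y$ has a facet in a wall of color $\kappa$, then $s_\kappa(P')$ is the chamber across that facet. Otherwise $s_\kappa(P')=P'$. Crossing a facet of one type does not change the wall containing the facet of an adjacent type. Hence $s_\kappa$ and $s_{\kappa'}$ commute if their types are adjacent.

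For any chamber $P'$, choose a gallery from $P$ to $P'$, and let $s_{P'}$ be the result of applying in turn the involutions of the walls that it crosses. Two such galleries differ by backtracks and by moves around codimension-two faces, so $s_{P'}$ is well defined. Put $\rho(P')=s_{P'}(P)\in Y$. If $P'\in Y$, then $\rho$ takes both $P'$ and its mirror image in $\Pi$ to $P'$. Adjacent chambers have equal or adjacent images, and the images are equal unless the wall between the chambers belongs to $\UU_\Lambda$. Define $\eta_\Lambda(x)$ to be the average of $\eta\circ\rho$ over the chambers containing $x$. A minimal gallery from a chamber containing $x$ to one containing $y$ crosses only walls that meet $[x,y]$, each at most once. This gives the inequality.

The group $\Lambda\cap W_0$ acts on $Y$ with finitely many orbits and commutes with each $s_\kappa$. Since $\Lambda$ preserves colors, $s_{\gamma P'}=s_{P'}\circ s_{\gamma P}$ for $\gamma\in\Lambda$. Thus $\gamma\mapsto s_{\gamma P}$ defines a right action of $\Lambda$ on the finite set of orbits. If $\gamma$ fixes the orbit of $P$, then $s_{\gamma P}(P)=gP$ for some $g\in\Lambda\cap W_0$, and $\rho(\gamma P')=g\rho(P')$ for every $P'$. So $\eta_\Lambda(\gamma x)-\eta_\Lambda(x)=[\eta](g)\in\QQ$ for all $x$.
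\end{proof}

Next we show that $\UU_\Lambda$ can be made sparse. Finitely generated, geometrically finite subgroups of $W$ are separable \cite[Theorem 3.1]{ALR}, and a subgroup of $\Gamma$ is geometrically finite if and only if it is quasiconvex relative to the cusp subgroups \cite{Hr}. The cusp subgroups are virtually abelian, so the following case of the product separability theorem of \cite{MM} applies to $\Gamma$.

\begin{quoted}[Minasyan--Mineh]
Suppose a finitely generated group is hyperbolic relative to finitely many virtually abelian subgroups, and its finitely generated relatively quasiconvex subgroups are separable. Then any product of finitely many such subgroups is closed in the profinite topology.
\end{quoted}

\begin{lemma}\label{separate}
For each level $\Lambda$ and each $R>0$ there is a level $\Lambda'<\Lambda$ such that for every $R$-ball $B$:
\begin{enumerate}
\item $B$ meets at most one hyperplane of $\Lambda'\Pi$, and
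\item any two walls of $\UU_{\Lambda'}\cap\UU(B)$ meet a common hyperplane of $\Lambda\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\Lambda\cap W_0$. This group acts cocompactly on $\Pi\cap\Omega_R$, so the elements $\gamma\in\Lambda-H$ for which $\Pi$ and $\gamma\Pi$ meet a common $R$-ball form finitely many double cosets of $H$. Their union is closed in the profinite topology and omits the identity. Any level $\Lambda'<\Lambda$ disjoint from it satisfies (1).

The pairs of walls that meet a common $R$-ball, but no common hyperplane of $\Lambda\Pi$, fall into finitely many $\Lambda$-orbits. Let $(U_1,U_2)$ represent one of them, let $S_i$ be the stabilizer of $U_i$ in $\Lambda$, and put $T_i=\{\gamma\in\Lambda:\gamma U_i\in\UU(\Pi)\}$. As $\UU(\Pi)$ consists of finitely many $H$-orbits, $T_i$ is a finite union of double cosets $H\gamma S_i$. Thus $T_1^{-1}T_2$ is a finite union of translates of products of three geometrically finite subgroups, so it is closed. It omits the identity, because $T_1\cap T_2=\emptyset$. Choose $\Lambda'$ disjoint from each of these finitely many sets as well. If $\gamma U_1$ and $\gamma U_2$ both belonged to $\UU_{\Lambda'}$ for some $\gamma\in\Lambda$, there would be $\gamma_i\in\Lambda'$ with $\gamma_i\gamma\in T_i$. Then $\gamma^{-1}\gamma_1^{-1}\gamma_2\gamma$ would lie in $\Lambda'\cap T_1^{-1}T_2$, a contradiction. This proves (2).
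\end{proof}

Part (2) of the lemma relates two different levels. To get a statement about a single level we use a long chain of them. On any one ball, most consecutive terms of the chain must give the same set of walls.

\begin{lemma}\label{pattern}
For each $R>0$ there are an integer $m$ and levels $\Lambda_0>\Lambda_1>\cdots$, with no $25$-ball meeting two hyperplanes of $\Lambda_0\Pi$, that have the following property. For every $R$-ball $B$ we have $|\UU(B)|\leq m$, and for all but at most $m$ indices $i$ there is a set $Z$, which is empty, a horoball, or a hyperplane of $\Lambda_0\Pi$, such that:
\begin{enumerate}
\item every diagonal wall that meets both $B$ and $Z$ belongs to $\UU_{\Lambda_i}$, and
\item all but at most $3\cdot5^6$ walls of $\UU_{\Lambda_i}\cap\UU(B)$ meet $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout we use normal vectors in $L$ of norm $1$ or $2$. If a facet wall $v^\perp$ meets a wall $u^\perp$, then $|\ip vu|\leq1$. If $u^\perp$ and $u'^\perp$ are ultraparallel, then $u$ and $u'$ span a Lorentzian plane, whose orthogonal complement is positive definite; so only finitely many facet walls meet both. By cocompactness there is $R'\geq25$ such that, for each $R$-ball $B$, a facet wall meeting two ultraparallel walls of $\UU(B)$ must meet the concentric $R'$-ball. Choose $\Lambda_0$ so that no $R'$-ball meets two hyperplanes of $\Lambda_0\Pi$, and obtain $\Lambda_{i+1}$ from $\Lambda_i$ and $R$ by Lemma \ref{separate}. Let $m$ be the maximum of $|\UU(B)|$ over all $R$-balls.

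Fix $B$. The sets $\UU_{\Lambda_i}\cap\UU(B)$ decrease with $i$, so for all but at most $m$ indices the $i$th set equals the next. Fix such an $i$, and call this set $\cA$. Then any two walls of $\cA$ meet a common hyperplane $Q\in\Lambda_i\Pi$, and for any such $Q$ we have $\UU(B)\cap\UU(Q)\subset\cA$. Pick a normal vector for each wall of $\cA$, let $S$ be their span, and choose a basis of $S$ from among them. If a wall of $\cA$ is not ultraparallel to any other, then the inner products of its normal with the basis vectors lie in $\{-2,\dots,2\}$. There are at most $5^6$ such lists of inner products.

Suppose first that two walls of $\cA$ are ultraparallel, and let $Z\in\Lambda_i\Pi$ meet both. By the choice of $\Lambda_0$, every ultraparallel pair in $\cA$ gives the same $Z$. So a wall of $\cA$ that misses $Z$ is ultraparallel to no other. Here $S$ contains a Lorentzian plane and is therefore nondegenerate, so such a wall is determined by its list. Thus (1) and (2) hold.

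Now suppose that no two walls of $\cA$ are ultraparallel. If $|\cA|\leq3\cdot5^6$, take $Z=\emptyset$. Otherwise four normal vectors have the same list, and their differences lie in the radical of $S$. This is then a null line, spanned by a primitive vector $\xi\in L$, and every wall of $\cA$ has $\xi$ as an ideal point. It is a cusp, being fixed by the product of the reflections in two parallel walls. Let $Z$ be its horoball; then (2) holds. Two of the four normal vectors differ by $k\xi$ with $|k|\geq3$. If $Q=v^\perp\in\Lambda_i\Pi$ meets these two walls, then $|k\ip v\xi|\leq2$, so $\xi$ is an ideal point of $Q$. By the Fact of Section \ref{sec:walls}, every diagonal wall that meets $Z$ meets $Q$. This gives (1).
\end{proof}

The last ingredient says that the walls meeting such a set $Z$ cannot do much to oppose the flow. Define
\[ \Delta_Z(x,y)=\sum_{U\in\UU(Z)\cap\UU([x,y])}\big(c_U(y)-c_U(x)-2\varepsilon\big). \]
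Like $\Delta$, this function satisfies the first inequality of (\ref{Delta}).

\begin{lemma}\label{orbit}
For each $\zeta>0$ there is a constant $C$ with the following property. If $Z$ is a horoball or a hyperplane of $\Gamma\Pi$, then $\Delta_Z(x,\Phi_Rx)\geq-\zeta R-C$ for all $x\in\Omega$ and $R\geq0$.
\end{lemma}

\begin{proof}
Let $\widehat Z$ be the union of $Z$ and the horoballs that meet it. By the Fact, a diagonal wall that misses $Z$ misses $\widehat Z$. Any two points of $\widehat Z$ are joined within it by at most three geodesic segments, so its closed convex hull $Z^*$ lies in the $r_0$-neighborhood of $\widehat Z$, for a universal constant $r_0$. Write $p\mapsto p^*$ for nearest point projection to $Z^*$. A horoball that $Z^*$ penetrates to depth greater than $r_0$ is contained in $Z^*$. It follows that the projection takes $\Omega$ into $\Omega_{r_0}$.

Let $y=\Phi_Rx$. We first claim that
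\begin{equation}\label{compare}
\Delta_Z(x,y)\geq\Delta(x^*,y^*)-C
\end{equation}
for a constant $C$ independent of $x$, $R$ and $Z$. A wall that meets both $[x,x^*]$ and $Z$ either contains $x^*$ or contains a segment subtending an angle of at least $\pi/2$ at $x^*$. So it passes within distance $1$ of $x^*$, and there are boundedly many such walls. Hence $\Delta_Z(x,x^*)$ is bounded, and likewise $\Delta_Z(y^*,y)$. The difference $\Delta(x^*,y^*)-\Delta_Z(x^*,y^*)$ is at most the number of diagonal walls that meet $[x^*,y^*]$ and miss $Z$. Such a wall has all of $\widehat Z$ on one side, so it passes within $r_0$ of $x^*$ or $y^*$, and again there are boundedly many. The claim follows.

Fix $r>0$. Outside the $r$-neighborhood of $Z^*$, the projection multiplies lengths by at most $1/\cosh r$. So if a subarc of the orbit from $x$ to $y$ has endpoints $p,p'$ and stays at distance at least $r$ from $Z^*$, then by (\ref{lipschitz}) and (\ref{Delta}),
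\[ \Delta(p^*,p'^*)\geq-2C_{r_0}(R/\cosh r+1). \]
If the whole orbit segment stays this far from $Z^*$, this bounds $\Delta(x^*,y^*)$. Otherwise let $p$ and $p'$ be its first and last points at distance at most $r$ from $Z^*$. Then
\[ \Delta(x^*,y^*)\geq\Delta(x^*,p^*)+\Delta(p^*,p)+\Delta(p,p')+\Delta(p',p'^*)+\Delta(p'^*,y^*). \]
The outer two terms obey the bound just given. By (\ref{Delta}), the inner three are bounded below by a constant depending only on $r$. In view of (\ref{compare}), it suffices to choose $r$ with $4C_{r_0}\leq\zeta\cosh r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{steep}]
For a large $R$, to be specified below, let $m$ and $\Lambda_0>\Lambda_1>\cdots$ be supplied by Lemma \ref{pattern}. Then (4) holds. Define
\[ g_i(x)=\sum_{U\in\UU_{\Lambda_i}}\big(c_U(x)-c_U(o)\big)+\frac{A+1}A\,\eta_{\Lambda_i}(x),\qquad
g=\frac1{2m^2}\sum_{i=1}^{2m^2}g_i,\qquad f=h+Ag. \]
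These are height functions with rational class for some finite-index subgroup $\Gamma'<\Gamma$. For $x\in\Pi$ only walls that meet $\Pi$ contribute to $h(x)$, and all of them belong to $\UU_{\Lambda_i}$. So $Ag_i=Ah+(A+1)\eta$ on $\Pi$, which gives (1).

Let $x\in\Omega$, and let $y$ lie in the $R$-ball $B$ about $x$. Writing $\cA_i=\UU_{\Lambda_i}\cap\UU([x,y])$, we have by Lemma \ref{imitator} that
\begin{equation}\label{increments}
|g_i(y)-g_i(x)|\leq2|\cA_i|,\qquad g_i(y)-g_i(x)\geq\sum_{U\in\cA_i}\big(c_U(y)-c_U(x)-2\varepsilon\big).
\end{equation}
In particular, the at most $m$ indices that are exceptional for $B$ contribute at most $1$ in absolute value to $g(y)-g(x)$. Let $i$ be any other index, and $Z$ the associated set from Lemma \ref{pattern}.

Take $y=\Phi_Rx$. Any wall that occurs in $\Delta_Z(x,y)$ but not in $\cA_i$ is a facet wall, and so contributes negatively to $\Delta_Z(x,y)$. At most $3\cdot5^6$ walls occur in $\cA_i$ but not in $\Delta_Z(x,y)$. Thus $g_i(y)-g_i(x)\geq\Delta_Z(x,y)-6\cdot5^6$ by (\ref{increments}), where $\Delta_\emptyset=0$. Applying Lemma \ref{orbit} with $\zeta=c_0/2A$, we obtain
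\[ f(\Phi_Rx)-f(x)\geq\tfrac12c_0R-C', \]
where $C'$ depends on $A$ but not on $R$. So (2) holds when $R$ is large.

Now let $[x,y]$ be as in (3), of length at most $R$. If $Z$ is a horoball, shrink it by one unit; this does not change the set of walls that meet it. Then if $Z\neq\emptyset$, it is a convex set at distance at least $1$ from $[x,y]$. Let $z$ be the point of $[x,y]$ closest to $Z$. Seen from $z$, the direction of the shortest segment to $Z$ makes an angle of at least $\pi/2$ with $[x,y]$, and an angle of less than $\pi/4$ with the direction to any point of $Z$. Therefore each geodesic from $[x,y]$ to $Z$ passes within distance $2$ of $z$. Since $z\in\Omega$, boundedly many walls meet both $[x,y]$ and $Z$. By Lemma \ref{pattern}(2) and (\ref{increments}), it follows that $|g(y)-g(x)|\leq C''$ for a constant $C''$ independent of $A$ and $R$. Subdividing a segment of any length and using (\ref{lipschitz}), we find that
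\[ |f(y)-f(x)|\leq C_0\big(d(x,y)+1\big)+AC''\big(d(x,y)/R+1\big). \]
So (3) holds when $R\geq AC''$.
\end{proof}

\section{Measuring disks in the new fibers}\label{sec:proof}

Fix $A$, and let $\Gamma'$, $f$ and $\Lambda_0$ be as in Proposition \ref{steep}. Let $\pi\colon\HH^5\to\Pi$ be orthogonal projection. An \emph{obstacle} is a horoball, or the closed $1$-neighborhood of a hyperplane of $\Lambda_0\Pi$ other than $\Pi$. A point $x\in\Pi$ is \emph{clear} if the geodesic $\pi^{-1}(x)$ meets no obstacle. Along such a geodesic $f$ changes slowly, by Proposition \ref{steep}(3). We first show that clear points are plentiful.

\begin{lemma}\label{cantor}
Let $x_0\in\Pi_0$, let $E$ be the closed unit ball about $x_0$ in $\Pi$, and let $\sigma$ be a path in $\Pi$ that starts at $x_0$ and leaves $E$. For each $j\geq0$, the set $\sigma\cap E$ contains $2^j$ clear points at mutual distance at least $e^{-4j}$.
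\end{lemma}

\begin{proof}
The set $\pi^{-1}(E)$ is convex, and so is its intersection $O'$ with an obstacle $O$. If $O'\neq\emptyset$, call $\pi(O')$ the \emph{shadow} of $O$. Let $z_O$ be a point of $O'$ nearest to $\Pi$, and let $s_O$ be its distance from $\Pi$. Each obstacle is at distance at least $5$ from $x_0$, so $s_O\geq4$. By convexity $O'$ lies beyond the hyperplane through $z_O$ orthogonal to $[\pi(z_O),z_O]$. Hence the shadow lies in the ball about $\pi(z_O)$ of radius $1/\sinh s_O\leq3e^{-s_O}$, and for $x$ in the shadow, $\pi^{-1}(x)$ passes within $\coth s_O<2$ of $z_O$. So if $O$ is the neighborhood of a hyperplane and $z_O\notin\Omega_2$, its shadow is contained in that of a horoball. We discard such obstacles.

Put $r_k=e^{-4k}$, and say that $O$ has \emph{generation} $k$ if $4k+4\leq s_O<4k+8$. Its shadow then has diameter at most $6r_{k+1}$. We claim that each path $\sigma'\subset E$ of diameter $r_k$ has two subpaths of diameter $r_{k+1}$, at distance at least $r_{k+1}$ from each other, that miss all shadows of generation $k$.

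Fix $x\in\sigma'$, an endpoint of a diameter. If the shadow of an obstacle $O$ of generation $k$ meets $\sigma'$, then $d(x,\pi(z_O))\leq2r_k$. So $z_O$ is within $2r_k\cosh4k+8\leq10$ of the point of $\pi^{-1}(x)$ at distance $4k$ from $\Pi$ on the same side. By the choice of horoballs and Proposition \ref{steep}(4), on each side of $\Pi$ there is at most one such obstacle of each kind. Thus at most four shadows of generation $k$ meet $\sigma'$. The function $d(x,\cdot)$ maps $\sigma'$ onto $[0,r_k]$, and it maps these shadows into four intervals of length $6r_{k+1}$. Since $r_k>54r_{k+1}$, some closed subinterval of length $3r_{k+1}$ misses all four. Subpaths of $\sigma'$ mapping onto its first and last thirds contain the subpaths we want. This proves the claim.

Start with an initial subpath of $\sigma$ of diameter $1$, and apply the claim repeatedly. After $j$ steps we have $2^j$ subpaths at mutual distance at least $r_j$. Each contains a nested sequence of later subpaths, whose intersection is a clear point.
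\end{proof}

Put $\kappa=\log2/(4C_0+4)$. This number does not depend on $A$.

\begin{lemma}\label{long}
There is a constant $c>0$ with the following property. Let $\sigma$ be a path in $\HH^5$ whose projection $\pi\circ\sigma$ starts at a point $x_0\in\Pi_0$ and leaves the unit ball about it. If $|f-f(x_0)|\geq T$ on $\sigma$, then $\sigma$ contains at least $ce^{\kappa T}$ points at mutual distance at least $1$.
\end{lemma}

\begin{proof}
Suppose $y\in\sigma$ projects to a clear point $x$ within distance $1$ of $x_0$. Proposition \ref{steep}(3) applies to all but the first unit of $[x,y]$, and $f$ varies boundedly on $2$-balls. So $T\leq(C_0+1)d(y,\Pi)+C$ for some constant $C$. We may assume that $T$ is large. Let $j$ be the largest integer with $4j+2\leq(T-C)/(C_0+1)$, and choose points of $\sigma$ above the $2^j$ clear points of Lemma \ref{cantor}. These are at distance at least $4j+2$ from $\Pi$. If two of them were less than $1$ apart, their projections would be within $1/\cosh(4j+1)<e^{-4j}$ of each other, which is not the case.
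\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constants $\kappa$, $\tau$ and $\lambda$ do not depend on $A$, so we may choose $A$ with
\[ e^{\kappa(A+1)\tau}\geq\lambda^d. \]
By Proposition \ref{steep}(2) and Lemma \ref{section}, the finite cover $\Omega/\Gamma'$ of $M^5$ fibers over $S^1$, with a fiber $F$ transverse to the flow and $\pi_1F=K=\ker[f]$. Lift the fibration to a map $\Omega\to\RR$, and let $S$ be the preimage of a large compact interval. Then $S\cong\widetilde F\times I$ is simply connected, $K$ acts cocompactly on it, and $f$ is bounded on it. Since $f=(A+1)\theta$ on $\Pi$, we may take $S$ to contain $o$ and all the loops $\ell_k$ of Lemma \ref{loops}. Below, $C$ and $c$ denote positive constants independent of $k$.

The loop $\ell_k$ bounds a disk in $S$ whose image is covered by $C\delta_K(C\lambda^k)+C\lambda^k$ sets of diameter less than $1$. The projection of this disk is a disk in $\Pi$ bounded by $\ell_k$. By Lemma \ref{loops}, some point of the disk therefore projects to a point $x_0\in\Pi_0$ with $f(x_0)\geq(A+1)\tau k-C$. Join it to $\ell_k$ by a path in the disk. For large $k$ the projection of this path leaves the unit ball about $x_0$, since $f$ is bounded on $\ell_k$. Lemma \ref{long} applies with $T=(A+1)\tau k-C$, and yields
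\[ C\delta_K(C\lambda^k)+C\lambda^k\geq c\lambda^{dk}. \]
As $\delta_K$ is nondecreasing, $\delta_K(n)\succeq n^d$. This proves (1).

For (2), choose $p\geq1$ with $t^p\in\Gamma'$. Let $\beta$ be conjugation by $t^p$ on $K$, and put $\mu=\lambda^p$. Since $[f](t^p)=(A+1)\tau p\neq0$, the automorphism $\beta$ is induced by a nonzero power of the monodromy. The group $N\cap\Gamma'$ lies in $K$, is preserved by $\beta$, and has finite index in $N$. It is a nontrivial normal subgroup of the lattice $G\cap\Gamma'$, so it contains a loxodromic element $a$. By Lemma \ref{loops}(1), $|\beta^k(a)|\leq C\mu^k$.

The points $y_k=t^{-pk}o$ converge to an ideal point $\xi$ of $\Pi$. The projection $\pi$ extends continuously to $\partial\HH^5-\partial\Pi$, and the ideal points that it takes to the interior of $\Pi_0$ form a nonempty open set. The limit set of $K$ is all of $\partial\HH^5$, so a high power $b$ of a suitable loxodromic element of $K$ takes $\xi$ into this open set. A shortest word for $\beta^k(b)$ determines a path in $S$ from $\beta^k(b)o$ to $o$, of length at most $C|\beta^k(b)|$. Its translate by $t^{-pk}$ runs from $by_k$ to $y_k$, and on it $f\leq-(A+1)\tau pk+C$. The points $\pi(by_k)$ converge to an interior point of $\Pi_0$, while the points $\pi(y_k)=y_k$ leave every compact set. So for large $k$, Lemma \ref{long} applies with $T=(A+1)\tau pk-C$, and gives $|\beta^k(b)|\geq c\mu^{dk}$. Decreasing $c$ takes care of the remaining $k$. Since $a$ and $b$ are loxodromic they are not peripheral, and the theorem follows.
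\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).

\bibitem{ALR} I. Agol, D. Long and A. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. 153 (2001).

\bibitem{Br} M. Bridson, \emph{The geometry of the word problem}, in Invitations to Geometry and Topology, Oxford Univ. Press, 2002.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CG} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985).

\bibitem{Do} J. Dodziuk, \emph{$L^2$ harmonic forms on rotationally symmetric Riemannian manifolds}, Proc. Amer. Math. Soc. 77 (1979).

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

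\bibitem{GS} S. Gersten and H. Short, \emph{Some isoperimetric inequalities for kernels of free extensions}, Geom. Dedicata 92 (2002).

\bibitem{Guo} L. Guo, \emph{Infinitely many commensurability classes of hyperbolic $7$-manifolds that fiber over the circle}, arXiv:2611.30871.

\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{Hr} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{IMM} G. Italiano, B. Martelli and M. Migliorini, \emph{Hyperbolic $5$-manifolds that fiber over $S^1$}, Invent. Math. 231 (2023).

\bibitem{Ki} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).

\bibitem{LP} N. Lebedeva and A. Petrunin, \emph{Local characterization of polyhedral spaces}, Geom. Dedicata 179 (2015).

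\bibitem{Ma} B. Martelli, \emph{A $4$-dimensional pseudo-Anosov homeomorphism}, arXiv:2511.10530.

\bibitem{Mc} C. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. 20 (2010).

\bibitem{MM} A. Minasyan and L. Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, Algebr. Geom. Topol. 25 (2025); arXiv:2207.03362.

\bibitem{Sc} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957).

\bibitem{Sh} S. Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{St} M. Stover, \emph{Fibering and pseudo-Anosov homeomorphisms in higher dimensions}, arXiv:2612.41681.

\bibitem{Th} W. Thurston, \emph{Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

\end{thebibliography}

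\end{document}
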